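\documentclass[a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\def\RR{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cF{\mathcal{F}}
\def\artanh{\mathop{\rm artanh}}

\begin{document}
\title{A Sharp Threshold for Chaos in Systems of Many Communities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $q$ mean-field Ising communities that interact through symmetric bilinear couplings and update in turn. Ostilli and Figueiredo found chaos numerically for $q=2$ and asked how its probability depends on $q$. We prove that for dense random couplings this probability obeys a zero-one law with an explicit threshold. For standard Gaussian couplings the threshold is $\beta_c=1/\sqrt{2\log q}$. Below it, with probability tending to one, every trajectory converges. Above it, and hence at every fixed temperature, there are at least $e^{0.19q}$ disjoint open invariant sets in which every trajectory has any prescribed number of positive Lyapunov exponents. For intra-couplings uniform in $[-1,1]$ the same holds with $\beta_c=1$, even if the inter-couplings are only slightly larger than $(\log q)/\sqrt q$. The mechanism is that, near a period-two instability, the order of the updates turns symmetric couplings into antisymmetric ones. For $q=2$ we also give an explicit region of couplings with positive topological entropy.
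\end{abstract}

\section{Introduction}
A dissipative system with reciprocal interactions usually has a free energy that decreases until the motion stops. For Ising communities in the mean-field limit this is what happens in continuous time \cite{Hopfield}. If time is discrete and all communities move together, the attractors have period at most two \cite{MW}. Theories of chaos in large random networks therefore usually start from non-reciprocal couplings \cite{SCS,FU}.

Ostilli and Figueiredo \cite{OF1,OF2} pointed out another possibility. They kept the couplings symmetric, but let two communities update at alternate times. For some unfriendly couplings this \emph{local-time map} shows, numerically, a positive Lyapunov exponent. They ended \cite{OF2} by asking what becomes of this behavior for $q$ communities, and how likely chaos is as $q$ varies.

The same equations describe analog neural networks with sequential updates. These are known to converge under a lower bound on the self-couplings \cite{Koiran}. Chaos has been proved for particular non-symmetric pairs of neurons \cite{Wang}, and in the form of repelling sets for related networks with very large self-feedback \cite{CA}. Specially designed non-symmetric networks can reproduce any structurally stable dynamics \cite{Vakulenko}. For finite-state automata, asynchronous schedules can restore the complexity that symmetry removes \cite{RT}. These results do not tell us whether a \emph{typical symmetric} system is chaotic on a set of initial conditions of positive volume.

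In this paper we settle this question for large $q$ in two dense ensembles. To leading order in $\beta$, chaos appears as soon as the classical convergence condition fails, and it then appears in exponentially many basins. The proof has three ingredients: \textit{i)} a finite group of weakly coupled communities, all close to the period-two instability, can be chaotic in a robust way; \textit{ii)} a large random system contains such a group; \textit{iii)} the other communities can freeze in exponentially many ways that leave this group undisturbed.

Section 2 defines the model, states the result and treats small $\beta$. Sections 3 and 4, which are independent of each other, provide \textit{i)} and the frozen states. Section 5 completes the proof.

\section{The model and its Mean Field Limit}
\subsection{LOCAL-TIME MAP}
There are $q$ communities of $N$ Ising agents each. Let $x_l$ be the average opinion in community $l$, let $J$ be a symmetric $q\times q$ matrix, and put $W=\beta J$ with $\beta>0$. The communities wake up in the cyclic order $1,\ldots,q$. When $l$ is awake, each of its agents independently takes the value $\pm1$ with probability $[1\pm\tanh (Wx)_l]/2$, and the other communities sleep. For $N\to\infty$, by the law of large numbers, one sweep becomes the map $x^+=F(x)$ given by
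\begin{equation}\label{map}
x_l^+=\tanh\Big(\sum_{m<l}W_{lm}x_m^++\sum_{m\ge l}W_{lm}x_m\Big),\qquad l=1,\ldots,q.
\end{equation}
For $q=2$ this is the local-time map of \cite{OF2} in the setting simulated there (equal sizes and $\alpha=1$). The phase space is $[-1,1]^q$, although $F$ is defined on all of $\RR^q$. Since $F$ is a composition of single updates,
\begin{equation}\label{det}
\det DF(x)=\prod_l W_{ll}\,[1-(x_l^+)^2].
\end{equation}
Let $\Lambda_{r,t}(x)$ be the $r$-th largest eigenvalue of $DF^t(x)DF^t(x)^{\dag}$. The $r$-th Lyapunov exponent per sweep is
\[
\lambda_r(x)=\liminf_{t\to\infty}\frac1{2t}\log\Lambda_{r,t}(x).
\]

\subsection{RANDOM COUPLINGS}
The entries $J_{lm}$, $l\le m$, are independent. The inter-couplings are $J_{lm}=sG_{lm}$ with $G_{lm}$ standard Gaussian. We consider two ensembles:
\begin{center}
\begin{tabular}{llll}
(G) & $J_{ll}$ standard Gaussian, & $s=1$, & $\beta_c=1/\sqrt{2\log q}$;\\[2pt]
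(U) & $J_{ll}$ uniform in $[-1,1]$, & $s=s_q\le1$, \ $s\sqrt q/\log q\to\infty$, & $\beta_c=1$.
\end{tabular}
\end{center}
We write w.h.p.\ for ``with probability tending to one as $q\to\infty$''.

\begin{theorem}\label{main}
Fix $0<\epsilon<1$ and an integer $r\ge1$, and let $\beta=\beta_q$ be bounded. In either ensemble the following holds.

(a) If $\beta\le(1-\epsilon)\beta_c$, then w.h.p.\ every trajectory converges to a fixed point, and $\lambda_1(x)\le0$ for Lebesgue almost every $x$.

(b) If $\beta\ge(1+\epsilon)\beta_c$, then w.h.p.\ there are at least $e^{0.19q}$ disjoint, non-empty open sets $U\subset(-1,1)^q$ with $F(U)\subset U$ and
\[
\lambda_1(x)\ge\cdots\ge\lambda_r(x)\ge c\,s\qquad\text{for every }x\in U.
\]
The constant $c>0$ depends only on $\epsilon$ and $r$.
\end{theorem}

Thus the probability that $\lambda_1>0$ on a set of positive volume tends to $0$ below $\beta_c$ and to $1$ above it. In what follows $c$ and $C$ denote positive constants that do not depend on the size of the system, and vector norms are Euclidean.

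\subsection{Stationary solutions}
Part (a) follows from the classical free energy argument \cite{Koiran}. In both ensembles, w.h.p., $W_{ll}>-1$ and $W_{ll}\ne0$ for all $l$. For (G) this is a union bound. Put
\[
\cF(x)=-\tfrac12\,x\cdot Wx+\sum_l\int_0^{x_l}\artanh u\,du .
\]
An update of community $l$ replaces $x_l$ by $x_l'$ with $\artanh x_l'=(Wx)_l$. Since $\artanh'\ge1$, it changes $\cF$ by at most $-\frac12(1+W_{ll})(x_l'-x_l)^2$. Also $\partial_l\cF(x^+)=\sum_{m\ge l}W_{lm}(x_m-x_m^+)$. Hence there are $c_W,C_W>0$ with
\[
\cF(x^+)\le\cF(x)-c_W|x^+-x|^2,\qquad |\nabla\cF(x^+)|\le C_W|x^+-x| .
\]
A sequence that obeys these two inequalities, and stays in a compact set near which $\cF$ is analytic, converges \cite[Theorem 2.9]{ABS}. After one sweep our trajectories stay in a compact subset of $(-1,1)^q$. So each converges to a fixed point $x^*$.

If the spectral radius of $DF(x^*)$ is at most one, then $\lambda_1\le0$. Otherwise $x^*$ has a neighborhood in which all points that never leave lie on a center-stable manifold of positive codimension \cite[Theorem III.7]{Shub}. Countably many of these neighborhoods cover all such fixed points. By (\ref{det}), preimages of null sets are null. The second case therefore occurs only for a null set of initial conditions, and (a) is proved.

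\section{Comparing the local-time map with a non-reciprocal flow}
\subsection{ROBUST CHAOS}
We use a standard cone condition, written with quadratic forms. Let $Q\subset\RR^d$ be compact and non-empty, and let $f$ be a $C^1$ map with $f(Q)\subset\mathrm{int}\,Q$. We call $f$ \emph{$r$-chaotic} on $Q$ if there are $\kappa>1$ and quadratic forms $B_z$, continuous in $z\in Q$ and each positive definite on some $r$-dimensional subspace, such that
\begin{equation}\label{cone}
B_{f(z)}(Df(z)\xi)>\kappa B_z(\xi)\qquad(z\in Q,\ \xi\neq0).
\end{equation}
Iterating (\ref{cone}) on that subspace shows that, for every $z\in Q$, the $r$-th singular value of $Df^j(z)$ is at least a positive constant times $\kappa^{j/2}$. A vector field is $r$-chaotic if its time-$T$ map $\varphi_T$ is, for some $T>0$ and some $Q$. The property is preserved by smooth changes of coordinates. Let $D^p$ be the closed unit ball of $\RR^p$.

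\begin{lemma}\label{robust}
Let $f$ be $r$-chaotic on $Q$. There is $\eta_0>0$ such that, for all $p\ge0$, every map within $C^1$ distance $\eta_0$ of $(z,w)\mapsto(f(z),0)$ on $Q\times D^p$ is $r$-chaotic there, with the same $\kappa$.
\end{lemma}
\begin{proof}
Use the form $B_z(\xi)-|\omega|^2$ on tangent vectors $(\xi,\omega)$. For the unperturbed map, by compactness of $Q$, the two sides of (\ref{cone}) differ by at least $c|\xi|^2+\kappa|\omega|^2$. The image of $Q\times D^p$ is at a positive distance from its boundary. Neither margin depends on $p$, and $B_z$ is uniformly continuous.
\end{proof}

The next lemma is a version of the usual elimination of fast variables.

\begin{lemma}\label{slave}
Consider a smooth system $\dot z=g(z,y)$, $\nu\dot y=h(z,y,\nu)$. Suppose that $h(z,Y(z),0)=0$ for a smooth $Y$, and that $H(z)=\partial_yh(z,Y(z),0)$ has negative definite symmetric part. If $V(z)=g(z,Y(z))$ is $r$-chaotic, so is the full system for small $\nu>0$.
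\end{lemma}
\begin{proof}
Put $y=Y(z)+\sqrt\nu\,w$. Then
\[
\dot z=V(z)+O(\sqrt\nu),\qquad \nu\dot w=H(z)w+O(\sqrt\nu).
\]
The errors are in the $C^1$ norm, for $|w|\le1$ and $z$ in a compact neighborhood of $\bigcup_{t\le T}\varphi_t(Q)$. It follows that $w$ stays in the unit ball, that $|w(t)|\le e^{-ct/\nu}+O(\sqrt\nu)$, and that $z(t)\to\varphi_t(z(0))$ as $\nu\to0$. A tangent vector, initially of norm one, satisfies
\[
\dot\xi=DV(z)\xi+O(\sqrt\nu)(|\xi|+|\omega|),\qquad
\nu\frac{d|\omega|}{dt}\le-c|\omega|+C(|w|+\sqrt\nu)|\xi| .
\]
The second relation gives $|\omega(t)|\le1+C\sup_{t'\le t}|\xi(t')|$. By Gronwall's inequality $\xi$ and $\omega$ are bounded on $[0,T]$, and $\xi(T)\to D\varphi_T\,\xi(0)$. Since $w\to0$ uniformly on $[T/2,T]$, also $\omega(T)\to0$. Thus the time-$T$ map tends in $C^1$ to $(\varphi_T(z),0)$, and Lemma \ref{robust} applies.
\end{proof}

\subsection{FLOW}
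\begin{lemma}\label{flow}
For every $r$ there are $k$ and a symmetric $k\times k$ matrix $K$ such that the following vector field is $r$-chaotic:
\begin{equation}\label{V}
V_i(z)=\sum_{j<i}K_{ij}z_j-\sum_{j\ge i}K_{ij}z_j-\tfrac13z_i^3,\qquad i=1,\ldots,k.
\end{equation}
\end{lemma}
\begin{proof}
The linear parts allowed by (\ref{V}) are exactly the sums of a diagonal and an antisymmetric matrix. We reach this form in three steps. The second follows the method of realization of vector fields, introduced by Pol\'a\v cik and applied to neural networks by Vakulenko \cite{Vakulenko}.

\textit{Step 1.} Take the suspension of the Smale--Williams solenoid \cite{KH}, embed it in a Euclidean space, and contract the normal directions. This gives a smooth flow with a hyperbolic attractor. Split tangent vectors on the attractor as $\xi^u+\xi^{cs}$, where $\xi^{cs}$ contains the stable and flow directions. Then $|D\varphi_t\xi^{cs}|\le C|\xi^{cs}|$ for $t\ge0$, while $\xi^u$ grows exponentially. So $B=|\xi^u|^2-|\xi^{cs}|^2$ satisfies (\ref{cone}) on the attractor, with $\kappa=C^2+1$ and $T$ large. A continuous extension of $B$ satisfies it on a small trapping neighborhood. Taking the product of $r$ copies and adding their forms, we get an $r$-chaotic field.

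\textit{Step 2.} Let $S$ be the inverse function of $y\mapsto y+y^3$. It is smooth and is not a polynomial. For any such function, the finite sums $\sum_ja_jS(e_j\cdot z+b_j)$ are dense in $C^1$ on compact sets \cite[Theorem 4.1]{Pinkus}. By Lemma \ref{robust} with $p=0$, some such sum, with vector coefficients $a_j$, is $r$-chaotic. Two applications of Lemma \ref{slave} show that
\[
\dot z=\sum_ja_jy_j,\qquad \nu\dot y_j=e_j\cdot z+b_jy_0-y_j-y_j^3,\qquad \nu'\dot y_0=y_0-y_0^3
\]
is $r$-chaotic. In the first we set $y_0=1$ and choose $\nu$. In the second we add the equation for $y_0$, with $Y=1$, and choose $\nu'$. By Lemma \ref{robust} we may subtract a small positive multiple of $z_i^3$ from each $\dot z_i$. Every variable now has a cubic damping. Rescaling each variable and renaming them all $z$, we get an $r$-chaotic system $\dot z=Mz-z^3/3$, where $M$ is a real matrix and cubes are componentwise.

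\textit{Step 3.} Write $M=A+aI-P^2$, with $A$ antisymmetric and $P$ symmetric. This is possible for large $a$. By Lemma \ref{slave} with $Y(z)=-Pz$, the system
\[
\dot z=(A+aI)z+Py-z^3/3,\qquad \nu\dot y=-Pz-y-\nu^2y^3/3
\]
is $r$-chaotic for small $\nu$. In the variables $(z,\sqrt\nu\,y)$ all cubic coefficients equal $-1/3$, and the linear part is
\[
\begin{pmatrix}A+aI&P/\sqrt\nu\\-P/\sqrt\nu&-I/\nu\end{pmatrix},
\]
which is diagonal plus antisymmetric.
\end{proof}

\subsection{MAP}
Fix $k,K$ as in Lemma \ref{flow}, with the corresponding $Q,T,\kappa$. We divide the communities into an active group $\cA=\{l_1<\cdots<l_k\}$ and its complement $\cB$.

\begin{lemma}\label{embed}
There are $\eta,\delta_1,c,q_0>0$, depending only on $r$, with the following property. Let $q\ge q_0$ and $1/q\le\delta\le\delta_1$. Suppose that all $|W_{lm}|\le q$, all $W_{ll}\ne0$, and
\begin{equation}\label{A1}
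|W_{l_il_j}-(-I+\delta K)_{ij}|\le\eta\delta\qquad(1\le i,j\le k).
\end{equation}
Let $\sigma\in\{\pm1\}^{\cB}$ satisfy
\begin{align}
\Big|\sum_{m\in\cB}W_{lm}\sigma_m\Big|&\le\eta\delta^{3/2}&&(l\in\cA),\label{A2}\\
\sigma_m\sum_{m'\in\cB}W_{mm'}\sigma_{m'}-\sum_{l\in\cA}|W_{ml}|&\ge20\log q&&(m\in\cB).\label{A3}
\end{align}
Then there is a non-empty open set $U_\sigma\subset(-1,1)^q$ with $F(U_\sigma)\subset U_\sigma$ on which $\lambda_r\ge c\delta$. Different $\sigma$ give disjoint sets.
\end{lemma}
\begin{proof}
Use the coordinates $x_{l_i}=\sqrt\delta\,z_i$ and $x_m=\sigma_m+q^{-5}w_m$ for $m\in\cB$. Let all $|w_m|\le1$, and let $z$ range over a fixed large ball centered at the origin. For small $\delta_1$ we have $|x_{l_i}|\le1$. All errors below are in the $C^1$ norm in $(z,w)$, with constants depending only on $r$.

Consider an update of $m\in\cB$. By (\ref{A3}), the argument of $\tanh$ has sign $\sigma_m$ and modulus at least $19\log q$. There $1-|\tanh|$ and $\tanh'$ are at most $4q^{-38}$. So the new $w_m$ is $O(q^{-31})$.

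In an update of $l_i$, the argument is $\sqrt\delta\,[-z_i+\delta(Kz)_i+\delta E_i]$, with $E_i$ affine in $(z,w)$. The part of $E_i$ that involves $w$ is $\delta^{-3/2}q^{-5}\sum_mW_{l_im}w_m=O(q^{-3/2})$. The rest is $O(\eta)$ by (\ref{A1}) and (\ref{A2}). For large $q_0$, the new $z_i$ is therefore
\[
-z_i+\delta\,[(Kz)_i+z_i^3/3]+O(\delta\eta+\delta^2).
\]

Now compose the updates of one sweep. At each stage the derivative with respect to the initial $(z,w)$ has bounded norm: its rows are rows of the identity, at most $k$ bounded rows, and rows of size $O(q^{-31})$. When $l_i$ is updated, the $z_j$ with $j<i$ have already been replaced by $-z_j+O(\delta)$, while those with $j\ge i$ are unchanged. This produces the signs in (\ref{V}):
\[
F(z,w)=\big(-z-\delta V(z)+O(\delta\eta+\delta^2),\ O(q^{-30})\big).
\]
Since $V$ is odd,
\[
F^2(z,w)=\big(z+2\delta V(z)+O(\delta\eta+\delta^2),\ O(q^{-30})\big).
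\]
This is an Euler step for $V$, and its derivative is an Euler step for the variational equation, both with error $O(\delta\eta+\delta^2)$. Let $j=\lfloor T/(2\delta)\rfloor$. The discrete Gronwall inequality shows that $F^{2j}$ is within $C^1$ distance $C(\eta+\delta+q^{-30})$ of $(\varphi_T(z),0)$ on $Q\times D^{q-k}$. Choose $\eta,\delta_1$ small and $q_0$ large. By Lemma \ref{robust}, $F^{2j}$ is $r$-chaotic on this set. As $DF$ is bounded, the growth of singular values at multiples of $2j$ extends to all times, and
\[
\lambda_r\ge\frac{\log\kappa}{4j}\ge\frac{\delta\log\kappa}{2T}\qquad\text{on }Q\times D^{q-k}.
\]

Let $U_\sigma$ consist of the points of $(-1,1)^q$ whose trajectory enters the interior of $Q\times D^{q-k}$. This set is open and forward invariant, and it contains $F^{2j}(Q\times D^{q-k})$. By (\ref{det}), finitely many initial sweeps do not change $\lambda_r$. Along any trajectory in $U_\sigma$, the $x_m$ with $m\in\cB$ eventually keep the signs $\sigma_m$. Hence the sets are disjoint.
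\end{proof}

\section{Frozen configurations}
Condition (\ref{A3}) asks for a metastable state of a Sherrington--Kirkpatrick spin glass in which \emph{every} local field is large. The mean number of metastable states has long been known \cite{BM}; see \cite{McW} for gapped states and for the representation of the local fields used below. The existence of gapped states was obtained from the second moment and concentration in \cite{MSS}, for binary couplings, and in \cite{DGZ}, allowing $o(n)$ exceptional spins among $n$. Both works use numerically verified inequalities. We need Gaussian couplings, no exceptional spins, and control of the overlaps. We follow their strategy, including the use of log-concavity, but choose a small gap for which the estimates can be done by hand.

The overlap of $\sigma,\tau\in\{\pm1\}^n$ is $\rho=\sigma\cdot\tau/n$.

\begin{lemma}\label{frozen}
Let $G$ be a symmetric $n\times n$ matrix with independent standard Gaussian entries above the diagonal. With probability tending to one there is $\Sigma\subset\{\pm1\}^n$ such that $|\Sigma|\ge e^{0.193n}$,
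\[
\sigma_i\sum_{j\ne i}G_{ij}\sigma_j\ge0.009\sqrt n\qquad(\sigma\in\Sigma,\ 1\le i\le n),
\]
and at most a fraction $e^{-n^{1/4}}$ of the pairs in $\Sigma^2$ have $|\rho|>n^{-1/3}$.
\end{lemma}

The rest of this Section is the proof. Let $\Phi$ be the standard Gaussian distribution function. From the tabulated values $\Phi(\frac12)=0.69146\ldots$ and $\Phi'(\frac12)=0.35206\ldots$, the constants
\[
R=\Phi'(\tfrac12)/\Phi(\tfrac12),\qquad\gamma=R-\tfrac12,\qquad\psi=\log\Phi(\tfrac12)-R^2/2
\]
satisfy $\frac14<R^2<0.26$, $\gamma>0.0091$ and $\log2+\psi>0.194$. Give $G$ an auxiliary diagonal of independent centered Gaussians of variance $2$. Call $\sigma$ \emph{gapped} if $\sigma_i(G\sigma)_i\ge\gamma\sqrt n$ for all $i$, and let $Z$ count the gapped states.

\subsection{ONE CONFIGURATION}
The variables $\sigma_i(G\sigma)_i/\sqrt n$ have the joint law of $\xi_i+\zeta/\sqrt n$, with $\xi_i,\zeta$ independent standard Gaussians. Restricting to $\zeta\ge R\sqrt n$ gives
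\begin{equation}\label{first}
\EE Z=2^n\,\EE\,\Phi(\zeta/\sqrt n-\gamma)^n\ge c\,n^{-1/2}\,2^ne^{n\psi}.
\end{equation}

\subsection{TWO CONFIGURATIONS}
Let $\sigma,\tau$ have overlap $|\rho|<1$. By gauge symmetry we may take all $\sigma_i=1$. Let $I_\pm=\{i:\tau_i=\pm1\}$, with sizes $a_\pm n$, where $a_\pm=(1\pm\rho)/2$. Let $\sqrt n\,u_i$ be the sum of $G_{ij}$ over the block containing $i$, and $\sqrt n\,v_i$ the sum over the other block. Both states are gapped exactly when
\begin{equation}\label{uv}
u_i\ge|v_i|+\gamma\qquad\text{for all }i.
\end{equation}
The vectors $u|_{I_+}$, $u|_{I_-}$ and $v$ are independent. On $I_\pm$ the $u_i$ have the law of $\sqrt{a_\pm}\,\xi_i+\zeta/\sqrt n$, and the $v_i$ are independent Gaussians of variance $a_\mp$.

The $v_i$ are the row and column sums of one rectangular Gaussian block. Its centered row sums, its centered column sums and its total $X$ are independent. Given $X$, the conditions (\ref{uv}) on $I_+$ and on $I_-$ are thus independent. Their probabilities $\pi_\pm(X)$ are even, and they are log-concave because marginals of log-concave functions are log-concave \cite{Prekopa}. So the probability of (\ref{uv}) is at most $\pi_+(0)\pi_-(0)$.

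The average of $v$ over $I_\pm$ has variance at most one, so it lies in $[-1/n,1/n]$ with probability at least $c/n$. It is independent of $u$ and of the centered sums. Restoring it, we get
\begin{equation}\label{pi}
\pi_\pm(0)\le Cn\,\PP\big(u_i\ge|v_i|+\gamma-\tfrac1n\ \ \forall i\in I_\pm\big)
=Cn\,\EE\,\Phi_2\big(\tfrac{\zeta}{\sqrt n}-\gamma+\tfrac1n;\pm\rho\big)^{a_\pm n}.
\end{equation}
Here $\Phi_2(t;\rho)$ is the probability that two standard Gaussians of correlation $\rho$ are both at most $t$. Its derivative in $\rho$ is their joint density at $(t,t)$, and its derivative in $t$ is $2\Phi'(t)\Phi(t\chi_\rho)$, where $\chi_\rho=\sqrt{(1-\rho)/(1+\rho)}$. Writing $h(\chi)=\Phi(\chi/2)/\Phi(\frac12)$, we have
\begin{align*}
D(\rho)&:=\frac{\Phi_2(\frac12;\rho)}{\Phi(\frac12)^2}=1+R^2\int_0^\rho\frac{e^{u/(4+4u)}}{\sqrt{1-u^2}}\,du,\\
b(\rho)&:=\frac{1+\rho}{2R}\,\partial_t\log\Phi_2(\tfrac12;\rho)=\frac{(1+\rho)\,h(\chi_\rho)}{D(\rho)} .
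\end{align*}
The function $\log\Phi_2$ is concave in $t$. Bounding it by its tangent at $t=\frac12$, the last expectation in (\ref{pi}) is at most
\[
\Phi_2(\tfrac12;\pm\rho)^{a_\pm n}\,\EE\,e^{Rb(\sqrt n\zeta-nR+1)}
=\Phi_2(\tfrac12;\pm\rho)^{a_\pm n}\,e^{nR^2[(b-1)^2-1]/2+Rb},
\]
where $b=b(\pm\rho)$. We show below that $b\le3/2$. Hence
\begin{equation}\label{pair}
\PP(\sigma,\tau\text{ gapped})\le Cn^2e^{n[2\psi+\Delta(\rho)]},\qquad
\Delta(\rho)=\sum_\pm\Big[a_\pm\log D(\pm\rho)+\frac{R^2}2\big(b(\pm\rho)-1\big)^2\Big].
\end{equation}
We claim that
\begin{equation}\label{key}
\Delta(\rho)\le\mathcal I(\rho)-\frac{\rho^2}{50},\qquad
\mathcal I(\rho)=\sum_\pm a_\pm\log(2a_\pm)=\sum_{j\ge1}\frac{\rho^{2j}}{2j(2j-1)} .
\end{equation}
By symmetry let $0\le\rho<1$. For $0\le u\le\rho$,
\[
1\le e^{u/(4+4u)}\le1+u/4,\qquad(1-\rho)\,e^{-u/(4-4u)}\ge1-\rho-u/4 .
\]
Using $\log D\le D-1$, we find
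\begin{equation}\label{logD}
\sum_\pm a_\pm\log D(\pm\rho)\le\frac{R^2}{2}\int_0^\rho\frac{2\rho+3u/4}{\sqrt{1-u^2}}\,du
=R^2\Big[\rho\arcsin\rho+\tfrac38\big(1-\sqrt{1-\rho^2}\big)\Big].
\end{equation}
Since $\rho\le\arcsin\rho\le\pi\rho/2$, we also have
\[
1+\rho/4\le D(\rho)\le1+\rho,\qquad1-\rho/2\le D(-\rho)\le1 .
\]
The function $h$ is increasing and concave on $[0,\infty)$, with $h(0)\ge\frac12$, $h(1)=1$ and $h'(1)=R/2\in[\frac14,\frac12]$. Moreover $1-\rho\le\chi_\rho\le1/(1+\rho)$ and $1\le\chi_{-\rho}\le1/(1-\rho)$. The chord over $[0,1]$ and the tangent at $1$ give
\[
1-\frac\rho2\le h(\chi_\rho)\le\frac{1+3\rho/4}{1+\rho},\qquad1\le h(\chi_{-\rho})\le\frac{1-\rho/2}{1-\rho}.
\]
Consequently $|b(\rho)-1|\le\rho/2$ and $1-\rho\le b(-\rho)\le1$. Together with (\ref{logD}), this gives
\[
\Delta(\rho)\le\bar\Delta(\rho):=0.26\Big[\rho\arcsin\rho+\tfrac38\big(1-\sqrt{1-\rho^2}\big)+\tfrac58\rho^2\Big].
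\]
Expand $\mathcal I-\rho^2/50-\bar\Delta=\sum_{j\ge1}d_j\rho^{2j}$. Then $d_1=0.00875$, and for $j\ge2$
\[
2j(2j-1)\,d_j=1-0.26\,c_j\big[2j+\tfrac38(2j-1)\big],\qquad c_j=4^{1-j}\binom{2j-2}{j-1}.
\]
Both $jc_j$ and $(2j-1)c_j$ are non-decreasing and unbounded. So $d_j>0$ up to some index $j_0$, and $d_j\le0$ afterwards. Therefore
\[
\sum_jd_j\rho^{2j}\ge\rho^{2j_0}\sum_jd_j=\rho^{2j_0}\big[\log2-0.02-0.26(1+\pi/2)\big]\ge0,
\]
since the bracket exceeds $0.004$. This proves (\ref{key}).

There are at most $4^ne^{-n\mathcal I(\rho)}$ pairs with overlap $\rho$. By (\ref{first}), (\ref{pair}) and (\ref{key}),
\begin{equation}\label{second}
\EE\,\#\{\text{gapped pairs with overlap }\rho\}\le Cn^3e^{-n\rho^2/50}(\EE Z)^2 .
\end{equation}
For $\rho=\pm1$ the left side equals $\EE Z$, so (\ref{second}) holds there too, by (\ref{first}).

\subsection{TYPICAL COUPLINGS}
Summing (\ref{second}) gives $\EE Z^2\le Cn^4(\EE Z)^2$. By the Paley--Zygmund inequality, $\PP(Z\ge\EE Z/2)\ge cn^{-4}$. The number $Z'$ of gapped pairs with $|\rho|>n^{-1/3}$ has mean at most $Cn^4e^{-n^{1/3}/50}(\EE Z)^2$. By Markov's inequality, the set of matrices
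\[
\mathcal E=\{Z\ge\tfrac12\EE Z,\ \ Z'\le\tfrac14e^{-n^{1/4}}Z^2\}
\]
still has probability at least $cn^{-4}$ for large $n$. Gaussian concentration \cite{Ledoux}, in the Frobenius norm, gives $\PP(\mathcal E)\,\PP(\mathrm{dist}(G,\mathcal E)\ge t)\le e^{-t^2/8}$. So with probability tending to one there is $G'\in\mathcal E$ with $\|G-G'\|_F\le\log n$.

Let $\Gamma$ be the average of $\sigma\sigma^\dag$ over the gapped states of $G'$. Then $\|\Gamma\|_F^2$ is $n^2$ times their mean square overlap, so $\|\Gamma\|_{\rm op}\le2n^{2/3}$. The average of $|(G-G')\sigma|^2$ over these states is
\[
\mathrm{tr}\,[(G-G')\,\Gamma\,(G-G')]\le2n^{2/3}\log^2n .
\]
Let $\Sigma$ consist of those with $|(G-G')\sigma|\le2n^{1/3}\log n$. It contains at least half of them, which gives the claims on its size and overlaps. For $\sigma\in\Sigma$, passing from $G'$ to $G$ changes \emph{each} local field by $o(\sqrt n)$. Removing the auxiliary diagonal changes each by $O(\sqrt{\log n})$, with probability tending to one. Since $\gamma>0.0091$, Lemma \ref{frozen} follows. \qed

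\section{Chaos}
\subsection{MANY COMMUNITIES}
We now prove part (b) of Theorem \ref{main}. Take the constants of Lemma \ref{embed} and put $C_0=\max|K_{ij}|+\eta$. Choose $\theta\in(0,1/5)$ and then $\delta_0\in(0,\delta_1]$ such that
\[
2\theta<1-\Big(\frac{1+\epsilon/2}{1+\epsilon}\Big)^2,\qquad C_0\delta_0\le\epsilon/2,\qquad kC_0^2\delta_0^2\le\theta/2 .
\]
Set $\delta=\delta_0s$, so that $\delta\ge1/q$ for large $q$. In both ensembles $\beta s\sqrt q/\log q\to\infty$. Also, w.h.p., all $|G_{lm}|$ and $|W_{lm}|$ are at most $C\sqrt{\log q}$, and no $W_{ll}$ vanishes. It remains to satisfy (\ref{A1})--(\ref{A3}).

\textit{The active group.} Take $k$ consecutive blocks of $\lfloor q/k\rfloor$ labels. Call a label $l$ in block $i$ a candidate if $|W_{ll}+1-\delta K_{ii}|\le\eta\delta$. This puts $J_{ll}$ in an interval of length $2\eta\delta/\beta$ inside $[-(1+\epsilon/2)/\beta,0]$. Its probability is at least $c\exp[-(1+\epsilon/2)^2/(2\beta^2)]$ in (G), and at least $cs$ in (U). Since $\beta\ge(1+\epsilon)\beta_c$, both bounds are at least $cq^{2\theta-1}$. So w.h.p.\ every block contains $\lfloor q^\theta\rfloor$ candidates. We keep only the first $\lfloor q^\theta\rfloor$ of each block.

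For $i=1,\ldots,k$ in turn, let $l_i$ be the first candidate of block $i$ whose couplings to $l_1,\ldots,l_{i-1}$ satisfy (\ref{A1}). Each condition puts a fresh Gaussian $G_{lm}$ in an interval of length $2\eta\delta_0/\beta$ inside $[-C_0\delta_0/\beta,C_0\delta_0/\beta]$. Since $\beta^{-2}\le2\log q$, this has probability at least $cq^{-C_0^2\delta_0^2}$. The candidates of block $i$ thus succeed independently, each with probability at least $cq^{-\theta/2}$. Hence w.h.p.\ we obtain a group $\cA$ satisfying (\ref{A1}).

\textit{The frozen communities.} This selection looks only at the diagonal and at couplings between $\cA$ and the candidates. Given these, all other $G_{lm}$ are still independent standard Gaussians. Apply Lemma \ref{frozen} to the block $\cB\times\cB$, with $n=q-k$, and choose $\Sigma$ as a function of that block. For every $\sigma\in\Sigma$ the left side of (\ref{A3}) is at least
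\[
0.009\,\beta s\sqrt n-(k+1)C\sqrt{\log q},
\]
which exceeds $20\log q$ for large $q$.

\textit{The field on the active group.} Let $\cB'\subset\cB$ be the set of labels that were not kept as candidates. Its size is $n'=q-O(q^{1/5})$. Condition on all couplings except those between $\cA$ and $\cB'$, and put
\[
Y_l(\sigma)=\frac1{\sqrt{n'}}\sum_{m\in\cB}G_{lm}\sigma_m,\qquad l\in\cA,\ \sigma\in\Sigma .
\]
These variables are Gaussian with variance one, and they are independent for different $l$. Their means are $O(q^{1/5-1/2}\sqrt{\log q})=o(1)$. If $\sigma$ and $\tau$ have $|\rho|\le n^{-1/3}$, the correlation of $Y_l(\sigma)$ and $Y_l(\tau)$ is $o(1)$. Both estimates are uniform.

Call $\sigma$ neutral if $|Y_l(\sigma)|\le1/(q\sqrt{n'})$ for all $l\in\cA$. A neutral state satisfies (\ref{A2}), because $\beta s/q\le\eta(\delta_0s)^{3/2}$ for large $q$. Evaluating the Gaussian densities near the origin, we see that each state is neutral with probability $(1+o(1))p$, where
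\[
p=\Big(\frac{2}{q\sqrt{2\pi n'}}\Big)^k .
\]
In the same way, two states with $|\rho|\le n^{-1/3}$ are both neutral with probability $(1+o(1))p^2$. The number $N_0$ of neutral states in $\Sigma$ therefore satisfies
\[
\frac{\mathrm{Var}\,N_0}{(\EE N_0)^2}\le o(1)+2p^{-2}e^{-n^{1/4}}\longrightarrow0 .
\]
By Chebyshev's inequality, w.h.p.\ $N_0\ge\frac12p\,e^{0.193n}\ge e^{0.19q}$. Lemma \ref{embed} gives a set $U_\sigma$ for each neutral state. These sets are disjoint, and $\lambda_r\ge c\delta_0s$ on each of them. This proves Theorem \ref{main}. \qed

\subsection{TWO COMMUNITIES}
Theorem \ref{main} concerns large $q$. For the original model with $q=2$, the anti-integrable method of Aubry and Abramovici \cite{AA} gives a short proof of a weaker, topological form of chaos.

\begin{proposition}
Let $q=2$, $J_{11}<-|J_{12}|$ and $|J_{11}J_{22}|<J_{12}^2$. For all large $\beta$, every sequence of signs occurs as the sequence of signs of $x_2(t)$ along some trajectory. The topological entropy of $F$ is at least $\log2$.
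\end{proposition}
\begin{proof}
Changing the sign of $x_2$ if necessary, assume $J_{12}>0$. Put $\mu=J_{12}/|J_{11}|$, so that $\mu<1$ and $J_{12}\mu>|J_{22}|$. A two-sided sequence is a trajectory if
\[
x_1(t)=\mu\,x_2(t)+\frac{\artanh x_1(t+1)}{\beta J_{11}},\qquad
x_2(t)=\tanh\big(\beta J_{12}x_1(t)+\beta J_{22}x_2(t-1)\big).
\]
Fix $a>0$ with $\mu+a<1$ and $(J_{12}+|J_{22}|)a<J_{12}\mu-|J_{22}|$. Given signs $\sigma_t$, consider the closed ball of radius $a$, in the supremum norm, around the sequence $(\mu\sigma_t,\sigma_t)$. On this ball the first right-hand side is within $\mu a+O(1/\beta)$ of $\mu\sigma_t$ and has Lipschitz constant $\mu+O(1/\beta)$. The second is exponentially close to $\sigma_t$ and has an exponentially small Lipschitz constant. For large $\beta$, uniformly in the signs, the two right-hand sides define a contraction of the ball. Its fixed point is the required trajectory. Since $|x_2(t)|\ge1-a$, we obtain $2^t$ uniformly separated trajectories of length $t$.
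\end{proof}

\section{Conclusions}
For many communities with dense random symmetric couplings, the probability of chaos under local-time updates jumps from zero to one at an explicit $\beta_c$. The elementary convergence condition $\beta\min_lJ_{ll}>-1$ is thus asymptotically sharp. On the scale of $\beta_c$ there is no intermediate phase with only regular oscillations. With the same couplings, the flow converges and the synchronous map has attractors of period at most two \cite{Hopfield,MW}, so the update schedule is responsible for the chaos. Eq.~(\ref{V}) shows how it acts. Of two communities that oscillate with period two, the later one sees the earlier one after it has flipped, while the earlier one sees the later one before it flips. Their coupling therefore acts with opposite signs in the two directions.

The result has limits. In each basin that we construct, a bounded number of communities is chaotic and the others are almost frozen. We do not estimate the volume of these basins, so we make no claim about a uniformly random initial condition. The limit $N\to\infty$ is taken before $q\to\infty$, and the spin glass scaling $s\propto q^{-1/2}$ is missed by a logarithmic factor. We have also not treated the marginal chaos of \cite{OF2}, for which $\lambda_1=0$.

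\end{document}
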